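# Quantum cosmology of the Born-Infeld tachyon with arbitrary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wheeler-DeWitt equation of a flat Friedmann universe with a Born-Infeld tachyon field, keeping the non-local square root exactly. The potential is any non-negative, locally square integrable function, and no spectral gap is assumed. We prove that the solutions form a Hilbert space which is unitarily equivalent to the sum of the expanding and contracting reduced phase space theories, with an error estimate of optimal order at large scale factor. We then determine this space in terms of the data at the Big Bang. For power-law, exponential and inverse hyperbolic cosine potentials, it is governed by the operator $|p_T|^{1/3}+V^{1/6}$. For every potential, DeWitt's boundary condition gives a unitary map from contracting to expanding universes and excludes all purely expanding states.

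## I. Introduction

Scalar fields with a Born-Infeld Lagrangian arise in string theory and have been used to model both inflation and Dark Energy [1,2]. Their quantum cosmology is difficult because the Hamiltonian contains $\sqrt{p_T^2+a^6V^2(T)}$, where $a$ is the scale factor and $T$ the tachyon [3]. Unless $V$ is constant, these non-local operators do not commute for different values of $a$.

Kamenshchik, Kiefer and Kwidzinski [4] found asymptotic solutions of the Wheeler-DeWitt equation for constant potential and, in another factor ordering, for the inverse square potential. For general $V$, they removed the root by a canonical transformation which leads to difference equations. They carried out reduced quantization for constant potential only. Recently, Lueiza-Colipí, Paliathanasis and Dimakis [5] brought the constraint of general $k$-essence models to a massless Klein-Gordon form in other variables and analyzed the constant tachyon potential in detail. This is a different quantization. To our knowledge, no solution theory has been given for the square-root equation with a general potential.

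There are related results for fields with a quadratic kinetic term. The Wheeler-DeWitt and reduced approaches were connected semiclassically in [6] and compared in simple models in [7]. Embacher proposed to split the solutions into branches by their behavior at large $a$ [8], and Mostafazadeh developed a two-component formulation [9]. Boundary conditions at $a=0$ for a non-rolling field were recently studied by Gielen [10]. For Tricomi-type equations that can be solved mode by mode, it is well known that data at the degenerate time belong to shifted Sobolev spaces; see, for example, [11].

Here we treat the square-root equation of [4] for all potentials at once. This includes the usual runaway potentials, for which the spectrum of the square root reaches zero at every $a$, so that a WKB expansion has no uniform small parameter. We obtain three results.

1. Wheeler-DeWitt quantization is unitarily equivalent to the two branches of reduced quantization.
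2. The physical norm is equivalent to an explicit norm of the data at $a=0$, with constants independent of $V$.
3. DeWitt's condition [12] defines a unitary bounce.

Section II contains the model and the operator estimates. In Sec. III, we construct and compare the two quantum evolutions, and in Sec. IV we prove their equivalence. Section V deals with the Big Bang and Sec. VI with particular potentials. We conclude in Sec. VII.

## II. The tachyon field and its square-root operators

We set $\hbar=c=1$ and $8\pi G_{\rm N}=6$. The Lagrangian density $-V(T)\sqrt{1-\dot T^2}$ leads to the constraint [4]

$$-\frac{p_a^2}{2a}+\sqrt{p_T^2+a^6V^2}=0. \tag{1}$$

Let $T$ range over an open interval $I$, and let $\mathfrak H=L^2(I)$, with scalar product antilinear in the first argument. Our only assumptions are $V\ge0$ and $V^2\in L^1_{\rm loc}(I)$. For $a>0$, let $G(a)$ be the self-adjoint operator of the closed form

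$$\langle u,G(a)u\rangle=4a^2\|\partial_Tu\|^2+4a^8\|Vu\|^2, \tag{2}$$

defined for $u\in H^1_0(I)$ with $Vu\in\mathfrak H$. It is non-negative and has trivial kernel. We write

$$A=G^{1/2},\qquad \omega=G^{1/4},\qquad \nu=G^{1/8}.$$

With a prime denoting $\partial_a$, the Wheeler-DeWitt equation in the ordering of [4] is

$$\Psi''+A(a)\Psi=0. \tag{3}$$

Solving (1) for $p_a$ before quantization gives instead the reduced equations

$$i\psi'=\pm\,\omega(a)\psi, \tag{4}$$

where the upper sign describes expansion. Below, $C$ denotes constants that do not depend on $V$, $I$, $a$ or the state, and $f\asymp g$ means $C^{-1}g\le f\le Cg$.

As a form, $G/a^2$ increases with $a$ and $G/a^8$ decreases. By the Heinz inequality [13], powers with exponent in $[0,1]$ preserve the order of positive operators. Thus, for $a\le b$ and $0\le\gamma\le2$,

$$(b/a)^{\gamma/2}\|\omega(a)^\gamma u\|\le\|\omega(b)^\gamma u\|\le(b/a)^{2\gamma}\|\omega(a)^\gamma u\|. \tag{5}$$

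The inequalities are reversed for $-2\le\gamma\le0$. The spaces

$$D=D(\omega),\qquad \mathcal C=D(A)\cap D(A^{-1}),$$

taken with their graph norms, therefore do not depend on $a$. The same holds for the completion $\mathfrak H^\gamma$ of $\mathcal C$ in the norm $\|\omega^\gamma u\|$, for $|\gamma|\le2$.

We shall next show that the powers of $\omega$ are smooth in $a$. For $0<|\mu|\le2$ and $k\ge1$,

$$\|\omega^{-\alpha}(\partial_a^k\omega^\mu)\,\omega^{-\beta}\|\le Ca^{-k}\quad\text{if }\alpha+\beta=\mu,\ |\alpha|,|\beta|<2, \tag{6}$$

with $C$ depending only on $k,\alpha,\beta$.

Fix $a$ and put $G=G(a)$. Then $G(b)=G^{1/2}[1+\Theta(b)]G^{1/2}$ as forms, where $\Theta$ is a polynomial in $b$ with $\Theta(a)=0$ and $\|\partial_b^k\Theta(a)\|\le Ca^{-k}$. For $\lambda>0$, let $P=G^{1/2}(G+\lambda)^{-1/2}$, so that $\|P\|\le1$. Differentiating

$$(G(b)+\lambda)^{-1}=(G+\lambda)^{-1/2}[1+P\Theta(b)P]^{-1}(G+\lambda)^{-1/2}$$

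at $b=a$ gives

$$\partial_a^k(G+\lambda)^{-1}=a^{-k}\frac{G^{1/2}}{G+\lambda}\,Z_k\,\frac{G^{1/2}}{G+\lambda},\qquad\|Z_k\|\le C. \tag{7}$$

On $\mathcal C$, the form of $\omega^\mu$ is a constant multiple of $\int_0^\infty\lambda^{\mu/4}[(G+\lambda)^{-1}-\epsilon/\lambda]\,d\lambda$, with $\epsilon=1$ for $\mu>0$ and $\epsilon=0$ for $\mu<0$. By (7), the matrix element of the operator in (6) between $u$ and $v$ is bounded by

$$Ca^{-k}\int_0^\infty\|f_\alpha(G/\lambda)u\|\,\|f_\beta(G/\lambda)v\|\,\frac{d\lambda}{\lambda},\qquad f_\alpha(x)=\frac{x^{1/2-\alpha/4}}{1+x}.$$

For $|\alpha|<2$, we have $f_\alpha\in L^2(dx/x)$. The Cauchy-Schwarz inequality and the spectral theorem now give (6).

These bounds also justify the differentiation under the integral. Since they hold for every $k$, the map $\omega^\mu:\mathfrak H^\beta\to\mathfrak H^{-\alpha}$ is smooth in norm, and the product rule applies. From (5), we get the form inequalities

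$$\omega'\ge0,\qquad 0\le A'\le 4A/a. \tag{8}$$

We need one more operator. For $X=\omega$ or $X=\nu$, define the weak integral

$$L_X=\frac1{2\pi}\int_{-\infty}^\infty(X+it)^{-1}X'(X-it)^{-1}\,dt.$$

By (6), the $k$-th derivative of the integrand has the form $X^{1/2}(X+it)^{-1}ZX^{1/2}(X-it)^{-1}$ with $\|Z\|\le Ca^{-k-1}$. Since $\int\|X^{1/2}(X\pm it)^{-1}u\|^2dt=\pi\|u\|^2$, the operator $L_X$ is bounded and smooth in $a$, and

$$\|L_X\|\le Ca^{-1},\qquad\|L_X'\|\le Ca^{-2}. \tag{9}$$

The anticommutator of $X$ with the integrand is $X'(X-it)^{-1}+(X+it)^{-1}X'$. Moreover, $\int_{-n}^n(X\pm it)^{-1}dt\to\pi$ strongly. Hence, as forms on $D(X)$,

$$XL_X+L_XX=X'. \tag{10}$$

Up to a factor of two, $L_X$ is Helstrom's symmetric logarithmic derivative [14].

## III. Quantum evolution for arbitrary potential

We use Kato's theorem [15] in the following form. Let the operators $\mathcal A(a)$ have a common domain and generate groups with $\|e^{\tau\mathcal A(a)}\|\le e^{c|\tau|}$, where $c$ is locally bounded in $a$. Let $\mathcal A(a)u$ be $C^1$ for each $u$ in the domain. Then $y'=\mathcal Ay$ has, for any datum in the domain, a unique solution that is $C^1$ and continuous in the graph norm. It depends continuously on the datum in both norms.

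By (6), this applies to (4) and gives unitary propagators $U_\pm(a,r)$ for $a,r>0$. They extend to $r=0$. Indeed, for $u\in D$, we have $\|\partial_rU_\pm(1,r)u\|=\|\omega(r)u\|$, which is bounded for $r\le1$.

For $\psi(r)=U_\pm(r,1)u$ and $\varepsilon>0$, the quantity $\langle\psi,A(1+\varepsilon A)^{-1}\psi\rangle$ increases with $r$, because this bounded operator commutes with $\omega$ and increases with $r$. Letting $\varepsilon\to0$ gives $\|\psi'(r)\|\le\|\omega(1)u\|$ for $r\le1$. Both $U_\pm(1,r)$ and its adjoint thus converge strongly as $r\to0$, and the limit is unitary. We put

$$\mathbf U(a)=U_+(a,0)\oplus U_-(a,0).$$

For the Wheeler-DeWitt equation, we introduce $\mathbf y=(y_+,y_-)$ by

$$y_\pm=\tfrac1{\sqrt2}\left(\Psi\pm i\omega^{-1}\Psi'\right). \tag{11}$$

With Pauli matrices $\sigma_1,\sigma_3$, consider the two systems

$$\mathbf y'=(-i\omega\sigma_3+M_j)\mathbf y,\qquad M_0=-\nu^{-1}\nu',\qquad M_1=-\tfrac12\omega^{-1}\omega'(1-\sigma_1). \tag{12}$$

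By (6), the $M_j$ are bounded and smooth, with $\|M_j\|\le C/a$. Kato's theorem therefore gives global solutions for all data in $D\oplus D$.

For $j=1$, system (12) is (3) in the variables (11), with (3) understood in $\mathfrak H^{-1}$. We call the corresponding $\Psi$ *regular solutions*. They are precisely specified by their values $\Psi\in D$ and $\Psi'\in D(\omega^{-1})$ at any one $a>0$.

For $j=0$, system (12) says that $\nu\mathbf y$ solves the reduced equations. More precisely, its scalar product with any strong solution of (4) has zero derivative, so that $\mathbf U^{-1}\nu\mathbf y$ is constant.

From (8), we find

$$M_0+M_0^*=-\nu^{-1}\omega'\nu^{-1}\le0,\qquad M_1+M_1^*=-\tfrac12\omega^{-1}A'\omega^{-1}(1-\sigma_1)\le0.$$

For both systems, therefore,

$$\|\mathbf y(b)\|\le\|\mathbf y(a)\|\qquad(a\le b). \tag{13}$$

For $j=1$, this is an operator version of Sonin's monotonicity theorem [16]. It controls the low frequencies and will replace a spectral gap.

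Two regular solutions $\Phi,\Psi$, with vectors $\mathbf z,\mathbf y$, have the conserved Klein-Gordon product

$$F(\Phi,\Psi)=i\left(\langle\Phi,\Psi'\rangle-\langle\Phi',\Psi\rangle\right)=\langle\mathbf z,\sigma_3\omega\mathbf y\rangle. \tag{14}$$

The positive product $\langle\mathbf z,\omega\mathbf y\rangle$ is not conserved, but we shall now show that it changes little. *If each of $\mathbf z,\mathbf y$ solves either of the systems (12), then for $a\le b$*

$$\big|\langle\mathbf z,\omega\mathbf y\rangle(b)-\langle\mathbf z,\omega\mathbf y\rangle(a)\big|\le\frac Ca\,\|\mathbf z(a)\|\,\|\mathbf y(a)\|. \tag{15}$$

Let $\mathbf z$ solve system $j$ and $\mathbf y$ system $k$. Then

$$\partial_a\langle\mathbf z,\omega\mathbf y\rangle=\langle\mathbf z,\Gamma_{jk}\mathbf y\rangle,\qquad\Gamma_{jk}=\omega'+M_j^*\omega+\omega M_k.$$

Using $\omega'=\nu\nu'+\nu'\nu$, we obtain, as forms on $D\oplus D$,

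$$\Gamma_{00}=0,\qquad\Gamma_{11}=\omega'\sigma_1,\qquad\Gamma_{01}=\tfrac12[\nu,\nu']+\tfrac12\omega'\sigma_1.$$

The case $(1,0)$ follows by complex conjugation. Equation (10) gives

$$[\nu,\nu']=[\omega\sigma_3,L_\nu\sigma_3],\qquad\omega'\sigma_1=[\omega\sigma_3,L_\omega\sigma_3\sigma_1].$$

In each case, then, $\Gamma_{jk}=[\omega\sigma_3,Y]$ with a bounded operator $Y$ that obeys the estimates (9). As in proofs of the adiabatic theorem [17], the commutator can be absorbed into a total derivative:

$$\partial_a\langle\mathbf z,(\omega+iY)\mathbf y\rangle=i\langle\mathbf z,(Y'+M_j^*Y+YM_k)\mathbf y\rangle. \tag{16}$$

The operator on the right has norm at most $Ca^{-2}$. Integrating (16) and using (13) and $\|Y\|\le C/a$ proves (15).

## IV. Equivalence with reduced phase space quantization

For a regular solution, the instantaneous amplitudes of expansion and contraction are the components of

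$$\mathbf b=\nu\mathbf y,\qquad b_\pm=\tfrac1{\sqrt2}\left(\omega^{1/2}\Psi\pm i\omega^{-1/2}\Psi'\right).$$

Our first result is the following. *For every potential and every regular solution, the limit*

$$W\Psi=(\psi_+,\psi_-):=\lim_{a\to\infty}\mathbf U(a)^{-1}\mathbf b(a) \tag{17}$$

*exists in $\mathfrak H\oplus\mathfrak H$. The error $\mathbf e=\mathbf b-\mathbf U\,W\Psi$ satisfies, for all $a>0$,*

$$\|\mathbf e(a)\|^2+a\|\nu\mathbf e(a)\|^2\le\frac Ca\,\|\mathbf y(a)\|^2. \tag{18}$$

*The map $W$ is injective and has dense range, and*

$$F(\Phi,\Psi)=\langle W\Phi,\sigma_3W\Psi\rangle. \tag{19}$$

To prove this, fix $a$, and let $\mathbf z$ solve system $0$ with $\mathbf z(a)=\mathbf y(a)$. Expand $\|\nu(\mathbf y-\mathbf z)(b)\|^2$ and apply (15) to each term. The values at $a$ cancel, and we obtain

$$\|\mathbf U(b)^{-1}\mathbf b(b)-\mathbf U(a)^{-1}\mathbf b(a)\|^2\le\frac Ca\|\mathbf y(a)\|^2\qquad(b\ge a).$$

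By (13), the right-hand side tends to zero as $a\to\infty$. This proves (17) and the bound on $\|\mathbf e\|$.

Next, let $\mathbf z$ be any solution of system $0$ and send $b\to\infty$ in (15). We get

$$|\langle\nu\mathbf z(a),\mathbf e(a)\rangle|\le Ca^{-1}\|\mathbf z(a)\|\,\|\mathbf y(a)\|.$$

The vector $\mathbf z(a)$ is arbitrary in $D\oplus D$, which is a core for $\nu$. This gives the rest of (18).

Equation (19) is the limit of (14). If $W\Psi=0$, then $F(\Phi,\Psi)=0$ for all regular $\Phi$, so that $\mathbf y=0$ by (14).

Finally, let $\mathbf z$ solve system $0$, and write $\nu\mathbf z=\mathbf U\boldsymbol\psi$. The vectors $\boldsymbol\psi$ obtained in this way are dense, because $\nu D$ is dense in $\mathfrak H$. Let $\Psi^{(a)}$ be the regular solution with $\mathbf y(a)=\mathbf z(a)$. Then (18) and (13) give

$$\|W\Psi^{(a)}-\boldsymbol\psi\|^2\le Ca^{-1}\|\mathbf z(a)\|^2\to0.$$

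The range of $W$ is thus dense, which completes the proof.

We can now define the physical Hilbert space $\mathcal P$ as the completion of the regular solutions in the norm given by

$$N[\Psi]=\|W\Psi\|^2=\lim_{a\to\infty}\left(\|\omega^{1/2}\Psi\|^2+\|\omega^{-1/2}\Psi'\|^2\right). \tag{20}$$

The map $W$ extends to a unitary operator from $\mathcal P$ onto $\mathfrak H\oplus\mathfrak H$, the state space of the two reduced theories. By (19),

$$|F(\Phi,\Psi)|^2\le N[\Phi]\,N[\Psi]. \tag{21}$$

In particular, convergence in $\mathcal P$ implies weak convergence of the Cauchy data, so the elements of $\mathcal P$ are weak solutions of (3).

If $V\ge V_0>0$, then $\omega\ge\sqrt{2V_0}\,a^2$, and (18) yields the faster rate $\|\mathbf e\|\le CV_0^{-1/2}a^{-3}\|\mathbf b\|$. We shall see in Sec. VI that the general bound on $\|\mathbf e\|$ cannot be improved.

## V. Wave functions at the Big Bang

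We now ask which data at $a=0$ correspond to states of finite norm. For $s>0$, define

$$B_s=s^2A(s),\qquad R_s=(1+B_s^2)^{-1},\qquad q_s=B_sR_s,$$

so that $B_s^2=4s^6p_T^2+4s^{12}V^2$ in the form sense. The operator $q_s$ selects the part of a state for which $s\,\omega(s)$ is of order one, that is, the part which begins to oscillate at $a\sim s$. We introduce the norms

$$\|u\|_\pm^2=\int_0^\infty s^{\mp1}\|q_su\|^2\,\frac{ds}s \tag{22}$$

and denote the corresponding completions of $\mathcal C$ by $\mathcal K_\pm$.

Our second result reads as follows. *For every potential, each regular solution has limits $\Psi_0=\Psi(0)$ and $\Psi_1=\Psi'(0)$ in $\mathfrak H$, the first strong and the second weak, and*

$$N[\Psi]\asymp\|\Psi_0\|_+^2+\|\Psi_1\|_-^2. \tag{23}$$

*The map $\Psi\mapsto(\Psi_0,\Psi_1)$ extends to an isomorphism of $\mathcal P$ onto $\mathcal K_+\oplus\mathcal K_-$.*

The proof follows the scheme of Littlewood-Paley theory. We decompose the data according to $s$ and show that different pieces produce almost orthogonal solutions.

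We start with the energy $E=\|\omega\mathbf y\|^2=\|\omega\Psi\|^2+\|\Psi'\|^2$. The form of $A$ is $C^1$ in $a$ on the fixed domain $D$. The energy equality for such equations ([18], Chap. 3, Sec. 8) states that $E'=\langle\Psi,A'\Psi\rangle$.

By (8), $E$ is therefore bounded on $(0,1]$, and $\Psi$ has a strong limit at $a=0$. For $w\in D$, the derivative $\langle w,\Psi'\rangle'=-\langle\omega w,\omega\Psi\rangle$ is bounded as well, so $\Psi'$ has a weak limit. It follows that

$$F(\Phi,\Psi)=i\left(\langle\Phi_0,\Psi_1\rangle-\langle\Phi_1,\Psi_0\rangle\right). \tag{24}$$

For forward estimates, we use the modified energy

$$\hat E=\|\omega\Psi\|^2+\|\Psi'+\Psi/a\|^2+2\|\Psi\|^2/a^2\ \ge\ E/2.$$

From (8) and $\partial_a{\rm Re}\langle\Psi,\Psi'\rangle=\|\Psi'\|^2-\|\omega\Psi\|^2$, we find

$$\hat E'\le\frac2a\hat E-\frac{12}{a^3}\|\Psi\|^2. \tag{25}$$

Thus $\hat E/a^2$ does not increase.

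Next, we construct the solution with given data $u,v\in\mathcal C$. Let $\chi_r$ be the regular solution with $\chi_r(r)=0$ and $\chi_r'(r)=A(r)(u+rv)$, and put

$$\Sigma(u,v)(a)=u+av-\int_0^a\chi_r(a)\,dr. \tag{26}$$

For $r\le t$, the estimates (13), (25) and (5) give

$$\|\mathbf y[\chi_r](t)\|\le\|\omega(t)(u+rv)\|,$$

$$\hat E[\chi_r](t)^{1/2}\le\frac tr\|A(r)(u+rv)\|\le\|A(t)(u+rv)\|.$$

The integral in (26) therefore converges at $r=0$. By Duhamel's principle, $\Sigma(u,v)$ is a regular solution, and the same bounds show that its data at $a=0$ are $(u,v)$. Let us define

$$[\Psi]_t^2=t\|\omega\mathbf y(t)\|^2+t^{-1}\|\mathbf y(t)\|^2,$$

$$J_t(u,v)^2=\sum_\pm\left(t^{-1}\|B_t^{\pm1}u\|^2+t\|B_t^{\pm1}v\|^2\right).$$

We integrate the two bounds over $0<r<t$, add the contribution of $u+tv$, and use $\|B_t^\gamma w\|^2\le\sum_\pm\|B_t^{\pm1}w\|^2$ for $|\gamma|\le1$. This gives

$$[\Sigma(u,v)]_t\le C\,J_t(u,v). \tag{27}$$

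We come to the almost orthogonality. Let $\Phi,\Psi$ be regular and $s\le t$. Equation (15) with $a=t$ and $b\to\infty$, followed by (13), gives

$$|\langle W\Phi,W\Psi\rangle|\le\|\mathbf z(t)\|\left(\|\omega\mathbf y(t)\|+\frac Ct\|\mathbf y(t)\|\right)\le C\sqrt{\frac st}\,[\Phi]_s[\Psi]_t. \tag{28}$$

Let $u_s,v_s$ be bounded measurable $\mathcal C$-valued functions with compact support in $(0,\infty)$. By (27) and (28), $W\Sigma$ is bounded on $\mathcal C\oplus\mathcal C$ and so commutes with integration over $s$. The kernel $\min(s/t,t/s)^{1/2}$ has integral $4$ with respect to $ds/s$. Schur's test then yields

$$N\Big[\Sigma\Big(\int u_s\frac{ds}s,\int v_s\frac{ds}s\Big)\Big]\le C\int J_s(u_s,v_s)^2\,\frac{ds}s. \tag{29}$$

Both halves of (23) follow from (29) and the inequality $\|B_s^{\pm1}q_s\|\le1$.

For the lower bound, let $I_n$ be the integral (22) for $\|\Psi_0\|_+^2$, restricted to $[1/n,n]$. On this interval, choose $u_s=0$ and $v_s=s^{-1}q_s^2\Psi_0$, and call the resulting solution $\Phi$. Then $N[\Phi]\le CI_n$ by (29), while $|F(\Phi,\Psi)|=I_n$ by (24). Hence (21) gives $I_n\le CN[\Psi]$, and so $\|\Psi_0\|_+^2\le CN[\Psi]$. The choice $u_s=s\,q_s^2\Psi_1$, $v_s=0$ gives $\|\Psi_1\|_-^2\le CN[\Psi]$ in the same way.

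For the upper bound, note that $6B_s^2\le s\,\partial_sB_s^2\le12B_s^2$ as forms. This implies

$$-s\,\partial_sR_s=q_s\vartheta_sq_s,\qquad 6\le\vartheta_s\le12. \tag{30}$$

Comparing $B_s^2$ with $s^6B_1^2$, we also see that, strongly, $R_s\to1$ as $s\to0$ and $R_s\to0$ as $s\to\infty$.

Choose $u_s=q_s\vartheta_sq_s\Psi_0$ and $v_s=q_s\vartheta_sq_s\Psi_1$ on $[1/n,n]$. The resulting solution $\Psi^n$ has the data $(R_{1/n}-R_n)\Psi_j$, which converge to $\Psi_j$ in $\mathfrak H$. By (29),

$$N[\Psi^n]\le C\left(\|\Psi_0\|_+^2+\|\Psi_1\|_-^2\right).$$

By (24), $F(\Phi,\Psi^n)\to F(\Phi,\Psi)$ for every regular $\Phi$. In view of (19) and the density of the range of $W$, this means that $\Psi^n\to\Psi$ weakly in $\mathcal P$. The upper bound in (23) follows. The subspace $\Sigma(\mathcal C\oplus\mathcal C)$ is moreover weakly dense in $\mathcal P$, and hence dense. This completes the proof.

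The spaces $\mathcal K_\pm$ are dual to each other under $\langle\cdot,\cdot\rangle$, by (19), (23) and (24). Explicitly, for $v\in\mathfrak H$,

$$\|v\|_-\asymp\sup\{|\langle u,v\rangle|:u\in\mathfrak H,\ \|u\|_+\le1\}. \tag{31}$$

One inequality follows by integrating (30) and applying Cauchy-Schwarz. For the other, take $u=\int_{1/n}^ns\,q_s^2v\,ds/s$ and estimate $\|u\|_+$ by (23) and (29).

We can now discuss DeWitt's criterion, which selects the closed subspace $\mathcal D=\{\Psi\in\mathcal P:\Psi_0=0\}$. Our third result is that *for every potential there is a unitary operator $S$ on $\mathfrak H$ such that*

$$\|\Psi_0\|_+\asymp\|\psi_+-S\psi_-\|\qquad\text{for all }\Psi\in\mathcal P. \tag{32}$$

*In particular, DeWitt's condition holds if and only if $\psi_+=S\psi_-$.*

By (24) and the duality of $\mathcal K_\pm$, the subspace $\mathcal D$ equals its own orthogonal complement with respect to $F$. Equation (19) then gives $\|\psi_+\|=\|\psi_-\|$ on $\mathcal D$. Thus $W\mathcal D$ is the graph of an isometry $S$ between closed subspaces of $\mathfrak H$.

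If $\phi$ is orthogonal to the domain of $S$, then $(0,\phi)$ is $F$-orthogonal to $W\mathcal D$. It therefore lies in $W\mathcal D$, which forces $\phi=0$. The same argument applies to the range, so $S$ is unitary.

Finally, the distance of $\Psi$ from $\mathcal D$ is $\|\psi_+-S\psi_-\|/\sqrt2$ in the physical norm, and $\|\Psi_0\|_+$ in the equivalent norm (23). This proves (32).

Every contracting state thus has exactly one completion to a wave function that vanishes at the Big Bang, and this wave function re-expands with unit probability. A purely expanding state has $\|\Psi_0\|_+^2\asymp N[\Psi]$. It therefore violates DeWitt's criterion by an amount that no choice of potential can make small.

## VI. Particular potentials

For the potentials used in cosmology, the norms (22) take a simple form. Let $I=\mathbb R$ or $(0,\infty)$, and suppose that $V$ is $C^1$ with

$$|dV/dT|\le KV^{3/2}\qquad\text{wherever }T^2V>1. \tag{33}$$

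This covers all powers $V_1T^n$ on the half-line, as well as constant, exponential, Gaussian and $V_0/\cosh(\lambda T)$ potentials. We shall show that *under condition (33),*

$$N[\Psi]\asymp\langle\Psi_0,\Lambda\Psi_0\rangle+\langle\Psi_1,\Lambda^{-1}\Psi_1\rangle,\qquad\Lambda=|p_T|^{1/3}+V^{1/6}. \tag{34}$$

Here $\Lambda$ is a form sum, and $|p_T|$ is the root of the Dirichlet operator $-\partial_T^2$. In this section, the constants may depend on $K$.

By (23) and (31), it is enough to prove $\|u\|_+^2\asymp\langle u,\Lambda u\rangle$ for $u\in\mathfrak H$. Let

$$m(s)=\langle u,(1-R_s)u\rangle=\inf_w\left\{\|u-w\|^2+4s^6\|\partial_Tw\|^2+4s^{12}\|Vw\|^2\right\}. \tag{35}$$

Equation (30) and Tonelli's theorem give

$$\|u\|_+^2\asymp\int_0^\infty s^{-1}m'(s)\,ds=\int_0^\infty s^{-2}m(s)\,ds.$$

Dropping either of the last two terms in (35) bounds $m(s)$ from below by the expectation value of $4s^6p_T^2/(1+4s^6p_T^2)$ or of $4s^{12}V^2/(1+4s^{12}V^2)$. Integrated against $s^{-2}ds$, these operators become positive multiples of $|p_T|^{1/3}$ and $V^{1/6}$. This is the lower bound.

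For the upper bound, put $\ell=\min(|T|,V^{-1/2})$, which is Lipschitz by (33). Let $\eta_s$ be the function of $\ell/s^3$ that vanishes on $[0,1]$, equals one on $[2,\infty)$, and is linear in between. With $g_s=\min(1,s^6\ell^{-2})$, we have

$$(1-\eta_s)+s^3|\partial_T\eta_s|+s^6V\eta_s\le Cg_s.$$

Insert $w=\eta_sw_0$ with $w_0\in H^1_0(I)$ into (35), and use $\|g_sw_0\|\le\|g_su\|+\|u-w_0\|$. This gives

$$m(s)\le C\left(\|u-w_0\|^2+s^6\|\partial_Tw_0\|^2+\|g_su\|^2\right).$$

Minimizing over $w_0$ and integrating over $s$, we obtain

$$\|u\|_+^2\le C\langle u,(|p_T|^{1/3}+\ell^{-1/3})u\rangle.$$

Now $\ell^{-1/3}\le V^{1/6}+|T|^{-1/3}$. The fractional Hardy inequality [19] states that $|T|^{-1/3}\le C|p_T|^{1/3}$ as forms on $L^2(\mathbb R)$. It carries over to the half-line by odd extension. This proves (34).

For a positive constant potential on $\mathbb R$, the physical data thus form the Sobolev space $H^{1/6}\oplus H^{-1/6}$. For the inverse square potential $V=V_1/T^2$ on $(0,\infty)$, Hardy's inequality absorbs the term $V^{1/6}$. The data then form the homogeneous space $\dot H^{1/6}\oplus\dot H^{-1/6}$, whatever the value of $V_1$.

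The inverse square potential also has a scaling symmetry. The unitary dilations $(\Delta_\lambda u)(T)=\lambda^{3/2}u(\lambda^3T)$ satisfy

$$\Delta_\lambda\,\omega(\lambda a)\,\Delta_\lambda^{-1}=\lambda^{-1}\omega(a).$$

Hence $\tilde\Psi(a)=\lambda^{-1/2}\Delta_\lambda\Psi(\lambda a)$ is a regular solution whenever $\Psi$ is, and

$$W\tilde\Psi=\Delta_\lambda W\Psi,\qquad\tilde{\mathbf e}(a)=\Delta_\lambda\mathbf e(\lambda a),\qquad\|\tilde{\mathbf y}(a)\|^2=\lambda^{-1}\|\mathbf y(\lambda a)\|^2. \tag{36}$$

The first relation shows that $S$ commutes with all dilations. The bounce is therefore multiplication by a phase in the Mellin representation of $L^2(0,\infty)$. This is the quantum counterpart of the constant of motion $ap_a+3Tp_T$ found in [4].

The other two relations show that the best constant $c(a)$ in $\|\mathbf e(a)\|^2\le c(a)\|\mathbf y(a)\|^2$ is exactly $c(1)/a$. If $c(1)$ were zero, the two systems (12) would have the same solutions. This is impossible, because $M_0$ is diagonal and $M_1$ is not. The factor $1/a$ in (18) is thus optimal.

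## VII. Conclusion

We have shown that the tachyon model can be quantized for an arbitrary non-negative potential without removing the square root. The Wheeler-DeWitt equation has a positive inner product and an exact decomposition into an expanding and a contracting sector. Each sector is unitarily equivalent to the corresponding reduced theory. We have identified all admissible data at the Big Bang and shown that DeWitt's condition is equivalent to a unitary bounce. The proofs rest on operator monotonicity and require neither a spectral gap nor separation of variables.

These statements concern the factor ordering (3), with Dirichlet conditions at finite ends of the field interval. The difference equations of [4] belong to other orderings and are not solved here, and we have not computed $S$ in closed form. The pseudotachyon, for which the operator under the root is not positive, also lies outside our method.
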